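\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lg}{\mathfrak{g}}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{faketheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Arithmetically-free group-gradings of Lie algebras:\\ upper and lower bounds for the class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
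Moens proved that a group-graded Lie algebra with arithmetically-free support of size $n$ is nilpotent, with a bound of Ackermann type for the class. We replace this bound by a tower of twos of height at most $\log_3 n+5$, and by $2^{n/2+2}$ if the grading group is torsion-free. For cyclic grading groups we lower the Kreknin--Kostrikin bound from $n^{2^{n}}$ to $n^{2^{n/2+O(\log n)}}$. In the other direction, we show that the class can exceed $e^{1.39\sqrt{n}}$. The same examples disprove Higman's conjecture $h(p)=(p^2-1)/4$ for every prime $p\geq 11$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L=\bigoplus_{g\in G}L_g$ be a Lie algebra graded by a group $G$, so that $[L_g,L_h]\subseteq L_{gh}$, and let $X:=\{g\in G\mid L_g\neq 0\}$ be its support. A finite subset $X$ of $G$ is \emph{arithmetically-free} if there are no commuting $x,y\in X$ such that $x,xy,xy^2,\ldots$ all lie in $X$. Moens showed in \cite{MoensII} that these are exactly the finite supports that force nilpotency, and he bounded the class $c(L)$ in terms of $|X|$.

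\begin{theorem}[Moens] If the support $X$ is arithmetically-free, then $L$ is nilpotent of class at most $H(|X|)$. \end{theorem}

The map $H$ is defined by a nested recursion of Ackermann type. This leaves two questions.

\begin{question}\label{QuestionUpper} How far can the bound $H(|X|)$ be lowered? \end{question}

\begin{question}\label{QuestionLower} How large can the class really be? Is it bounded by a polynomial in $|X|$? \end{question}

We begin with Question \ref{QuestionUpper}. Put $\tow(0):=1$ and $\tow(k+1):=2^{\tow(k)}$. Without any further hypothesis, we prove:

\begin{faketheorem}[\ref{TheoremGeneral}] If the support is arithmetically-free of size $n\geq 1$, then
$$c(L)\leq \tow(\lfloor\log_3 n\rfloor+5).$$ \end{faketheorem}

For comparison, three of the $n$ layers in the recursion of \cite{MoensII} already give $H(n)\geq\tow(n-1)$ for $n\geq3$.

Better bounds than $H$ were known for special grading groups. Let $h(p)$ be the largest class of a $\Z_p$-graded Lie ring with $L_{\overline{0}}=0$, where $p$ is a prime. Higman \cite{Higman} proved that $h(p)$ is finite. Kreknin and Kostrikin \cite{Kreknin,KrekninKostrikin} bounded the derived length by $2^{p-1}$ and the class by $(p-1)^{2^{p-1}}$. The refinements that we know of, \cite{STW,Shumyatsky}, leave the order of magnitude $2^p$ unchanged. After work of Shalev \cite{Shalev} and Khukhro \cite{Khukhro}, Moens \cite{MoensI} obtained $c(L)\leq n^{2^{n-1}-1}$ for arithmetically-free supports with a good-ordering. This covers torsion-free groups, cyclic groups and multiplicative groups of fields, and a bound of this shape is the one used in the recent paper \cite{BurdeMoens2026}. We improve it in all three cases. In the first, one exponential disappears.

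\begin{faketheorem}[\ref{TheoremLargeOrder}] If the support has size $n$ and all its elements have infinite order, or more generally order greater than $5^{n/2}$, then
$$c(L)\leq 2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-2.$$ \end{faketheorem}

In the other two, the top exponent is asymptotically halved. We write $\T:=\R/\Z$.

\begin{faketheorem}[\ref{TheoremCircle}] Let $G$ be abelian, and let the support $X$ be arithmetically-free of size $n\geq1$. If some homomorphism $G\to\T$ has no zero on $X$, then the derived length of $L$ is at most $d:=(n^3+1)\,2^{\lfloor n/2\rfloor}$, and $c(L)\leq n^d$. \end{faketheorem}

We turn to Question \ref{QuestionLower}. Higman showed that $h(p)\geq (p^2-1)/4$ for odd $p$, and equality is known for $p=3,5,7$; see the introduction of \cite{Shumyatsky}. The statement that equality always holds is known as Higman's conjecture, cf.\ \cite{MoensI}. We know of no earlier lower bound beyond Higman's. It turns out that the conjecture fails for all remaining odd primes, and that no polynomial bound exists, even for $G=\Z$.

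\begin{faketheorem}[\ref{TheoremLower}] For all large $n$ there is, over any field, a $\Z$-graded Lie algebra with $L_0=0$, with support of size at most $n$, and of class at least $e^{1.39\sqrt n}$. Moreover,
$$h(p)\geq\frac{(p-1)(p-3)}{2}>\frac{p^2-1}{4}\quad\text{for all primes }p\geq 11,$$
and $h(p)\geq e^{1.39\sqrt p}$ for all large primes $p$. The same lower bounds hold for finite nilpotent groups with a fixed-point-free automorphism of order $p$. \end{faketheorem}

So for torsion-free groups the largest possible class lies between $e^{1.39\sqrt n}$ and $2^{n/2+2}$ when $n$ is large. We do not determine its true growth, and in the presence of torsion the gap is much wider.

\paragraph{Structure of the text.} Section \ref{SectionSubsets} collects three facts about subsets of abelian groups. Section \ref{SectionGradings} contains the examples and the proofs of the upper bounds. One step in the proof of Theorem \ref{TheoremCircle} is postponed to section \ref{SectionHalf}, which ends with the questions that remain open.

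\section{Arithmetically-free subsets of groups}\label{SectionSubsets}

In this section $(G,+)$ is abelian. Subsets of arithmetically-free sets are arithmetically-free, and no arithmetically-free set contains $0$. The first lemma is taken from \cite{MoensI}.

\begin{lemma}\label{LemmaEscape} Let $X\subseteq G$ be arithmetically-free of size $n$, and let $x,g_1,\ldots,g_n\in X$. Then $x+\sum_{i\in I}g_i\notin X$ for some $I\subseteq\{1,\ldots,n\}$. \end{lemma}

\begin{proof} Put $S_0:=\{x\}$ and $S_i:=S_{i-1}\cup(S_{i-1}+g_i)$, and suppose that $S_n\subseteq X$. If $S_i=S_{i-1}$, then $X$ contains $x,x+g_i,x+2g_i,\ldots$, which is excluded. So $|S_n|\geq n+1$, a contradiction. \end{proof}

\begin{lemma}\label{LemmaCharacter} Let $X\subseteq G$ be finite, and suppose that all its elements have order at least $k$ (possibly infinite). Then some homomorphism $\chi:G\to\T$ has at most $|X|/k$ zeros on $X$. \end{lemma}

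\begin{proof} Choose $\chi$ according to the Haar measure on the compact dual group of $G$. Characters of $\langle x\rangle$ extend to $G$, so $\chi(x)=0$ has probability $1/\operatorname{ord}(x)\leq 1/k$. The expected number of zeros is therefore at most $|X|/k$. \end{proof}

\begin{example}\label{ExampleCharacter} A character without zeros on a finite set $X\subseteq G\setminus\{0\}$ exists if all elements of $X$ have order greater than $|X|$. It also exists if the torsion subgroup of $\langle X\rangle$ is cyclic, since $\langle X\rangle$ then embeds in $\T$. This includes cyclic groups and multiplicative groups of fields. \end{example}

The last lemma is a rectification argument of a kind familiar from additive number theory, \cite{BLR}.

\begin{lemma}\label{LemmaRectification} Let $X\subseteq G$ have size $n$, and suppose that all its elements have order greater than $5^{n/2}$. Then there is a map $f:X\to\R\setminus\{0\}$ such that $f(x)+f(y)=f(z)$ whenever $x,y,z\in X$ and $x+y=z$. \end{lemma}

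\begin{proof} Let $(e_x)_{x\in X}$ be the standard basis of $\R^X$, and let $U$ be the span of the vectors $e_x+e_y-e_z$ with $x+y=z$. These vectors have length at most $\sqrt5$. Choose a basis $\rho_1,\ldots,\rho_r$ of $U$ among them, and let $\Delta$ be a non-zero $r\times r$ minor of the matrix that they form. Hadamard's inequality gives $|\Delta|\leq 5^{n/2}$. If $e_x\in U$, then $\Delta e_x$ is an integer combination of the $\rho_i$ by Cramer's rule, so that $\Delta x=0$ in $G$. This is excluded. Hence a generic linear form $\varphi$ vanishing on $U$ is non-zero on every $e_x$, and we put $f(x):=\varphi(e_x)$. \end{proof}

\section{Group-gradings of Lie algebras}\label{SectionGradings}

Our Lie algebras have coefficients in an arbitrary commutative ring, so Lie rings are included. We write $\gamma_1(L):=L$ and $\gamma_{k+1}(L):=[\gamma_k(L),L]$. The derived series is $L=L^{(0)}\supseteq L^{(1)}\supseteq\cdots$, and its length is $\dl(L)$. Brackets are left-normed, and an element of $L_g$ is homogeneous of \emph{weight} $g$. We use the Jacobi identity in the form
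\begin{equation}\label{EquationSwap} [w,x,y]=[w,y,x]+[w,[x,y]]. \end{equation}

\subsection{Reduction to abelian groups and to solvability}

The results of this subsection are known, \cite{KrekninKostrikin,MoensI}. We include the short proofs.

\begin{lemma}\label{LemmaAbelian} If $x_i\in L_{g_i}$ and $[x_1,\ldots,x_k]\neq0$, then the $g_i$ commute pairwise. So a bound for the class holds for $L$ as soon as it holds for $\bigoplus_{g\in A}L_g$ for every abelian subgroup $A$ of $G$. \end{lemma}

\begin{proof} For $k=2$, the bracket lies in $L_{g_1g_2}\cap L_{g_2g_1}$. Let $k>2$. By induction $g_1,\ldots,g_{k-1}$ commute, and by the case $k=2$ their product commutes with $g_k$. By \eqref{EquationSwap}, one of $[x_1,\ldots,x_{k-2},x_k]$ and $[x_1,\ldots,x_{k-2},[x_{k-1},x_k]]$ is non-zero. In both cases induction shows that $g_k$ commutes with $g_1,\ldots,g_{k-2}$. So it also commutes with $g_{k-1}$. \end{proof}

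\begin{lemma}\label{LemmaShort} Let $G$ be abelian, and let the support be arithmetically-free of size at most $n$. Let $v,x_1,\ldots,x_s$ be homogeneous. Then $[v,x_1,\ldots,x_s]$ is a linear combination of elements $[v,y_1,\ldots,y_t]$ with $t<n$, where the $y_j$ are brackets in the $x_i$ that together use each $x_i$ exactly once. \end{lemma}

\begin{proof} We induct on $s$, and we may assume that $s\geq n$ and that $v,x_1,\ldots,x_s\neq0$. By Lemma \ref{LemmaEscape}, the $x_i$ can be permuted so that an initial part of the bracket has its weight outside the support. The permuted bracket vanishes. By \eqref{EquationSwap}, it differs from the original one by brackets with $s-1$ entries after $v$. \end{proof}

\begin{corollary}\label{CorollaryShort} Under the same hypotheses, the following hold.
\begin{enumerate}[(a)]
\item If $L$ is solvable, then $c(L)\leq n^{\dl(L)}$.
\item If $A$ is a graded subalgebra of class at most $b$, where $b\geq1$, then $[L,A,\ldots,A]=0$, with $nb$ copies of $A$.
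\end{enumerate}
\end{corollary}

\begin{proof} (a) If $n=1$, then $L$ is abelian, so let $n\geq2$. When $s=n$ in Lemma \ref{LemmaShort}, some $y_j$ lies in $L^{(1)}$. So $[I,L,\ldots,L]\subseteq[I,L^{(1)}]$, with $n$ copies of $L$, for every graded ideal $I$. It follows that $\gamma_{2+kn}(L)\subseteq\gamma_{k+1}(L^{(1)})$ for all $k$, and so $c(L)\leq1+n\,c(L^{(1)})$. By induction, $c(L)\leq 1+n+\cdots+n^{\dl(L)-1}\leq n^{\dl(L)}$.

(b) When $s=nb$ in Lemma \ref{LemmaShort}, some $y_j$ has more than $b$ entries. \end{proof}

\subsection{Group-gradings of large class}

Our examples consist of triangular derivations of an exterior algebra. They are Lie analogues of iterated wreath products, and the auxiliary variables $\varepsilon_i$ below are the usual device of the Grassmann envelope. The main point is the choice of weights. Every non-empty sum of integers greater than $i\geq 1$ is greater than $i$, so the weight $0$ is avoided, while all weights stay in a short interval.

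\begin{proposition}\label{PropositionExample} Let $K$ be a non-zero commutative ring, let $j_0,\ldots,j_m\geq0$ be integers, and put $w:=j_0+\sum_{i=1}^m i\,j_i$. There is a $\Z$-graded Lie algebra over $K$, free of finite rank, with support contained in
$$\{-w-1,\ldots,-1\}\cup\{i\mid 1\leq i\leq m,\ j_i>0\},$$
and of class at least $(j_0+1)(j_1+1)\cdots(j_m+1)$. If $j_0=0$ and $j_1=\cdots=j_m=1$, then its derived length can be taken to be at least $m+1$. \end{proposition}

\begin{proof} \emph{The algebra.} Put $j_{-1}:=1$. For each $i\in\{-1,0,\ldots,m\}$, take $j_i$ variables, said to be of \emph{level} $i$. Let $\Lambda$ be the exterior algebra over $K$ on these variables and on infinitely many auxiliary variables $\varepsilon_1,\varepsilon_2,\ldots$

For a variable $\theta$ and an odd element $f\in\Lambda$, let $f\partial_\theta$ be the derivation of the associative algebra $\Lambda$ that sends $\theta$ to $f$ and all other variables to $0$. It is well defined, because $f$ anti-commutes with all variables. It is an ordinary derivation, without signs: in a monomial containing $\theta$, it replaces $\theta$ by $f$.

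Let $L$ be the span of the $f\partial_\theta$, where $\theta$ has some level $i$, and $f$ is an odd monomial in the auxiliary variables and the variables of level greater than $i$. Take two such derivations $f\partial_\theta$ and $f'\partial_{\theta'}$, where the level of $\theta$ is at least that of $\theta'$. Then $f$ does not involve $\theta'$, and evaluation on the variables gives
\begin{equation}\label{EquationBracket} [f\partial_\theta,f'\partial_{\theta'}]=\big((f\partial_\theta)(f')\big)\,\partial_{\theta'}. \end{equation}
The right-hand side lies in $L$. So $L$ is a Lie algebra of derivations of $\Lambda$.

\emph{The grading.} Put
$$e_{-1}:=-(j_0+1),\qquad e_0:=-1,\qquad e_i:=i\quad(i\geq1).$$
Grade $\Lambda$ by giving the variables of level $i$ the weight $-e_i$, and the auxiliary variables the weight $0$. If $\theta$ has level $i$, and the monomial $f$ contains $k_l\leq j_l$ variables of level $l$, then $f\partial_\theta$ is homogeneous of weight $e_i-\sum_{l>i}k_le_l$. For $i=-1$ and $i=0$, this number lies between $-w-1$ and $-1$. For $i\geq1$, it equals $i$ if all $k_l$ vanish, and it lies between $-w$ and $-1$ otherwise. So the support is as claimed.

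\emph{The class.} Put $c_i:=\prod_{l>i}(j_l+1)$. Since $j_lc_l=c_{l-1}-c_l$, we have
$$c_i=1+\sum_{l>i}j_lc_l.$$
We claim: for every variable $\theta$ of level $i$, and every infinite set $E$ of auxiliary variables, there is a non-zero odd monomial $\eta$ in $E$ with $\eta\partial_\theta\in\gamma_{c_i}(L)$.

We use descending induction on $i$. Let $\theta_1,\ldots,\theta_k$ be all variables of level greater than $i$, and split $E$ into disjoint infinite sets $E_0,\ldots,E_k$. For $1\leq a\leq k$, the induction hypothesis gives a monomial $\eta_a$ in $E_a$ with $\eta_a\partial_{\theta_a}\in\gamma_{c_l}(L)$, where $l$ is the level of $\theta_a$. Choose a monomial $\eta_0$ in $E_0$ such that $\eta_0\theta_1\cdots\theta_k$ is odd. Repeated use of \eqref{EquationBracket} gives
$$[\eta_0\theta_1\cdots\theta_k\partial_\theta,\ \eta_1\partial_{\theta_1},\ \ldots,\ \eta_k\partial_{\theta_k}]=\pm\,\eta_0\eta_1\cdots\eta_k\partial_\theta\neq0,$$
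and the left-hand side lies in $\gamma_{c_i}(L)$. This proves the claim. The case $i=-1$ shows that $\gamma_{c_{-1}}(L)\neq0$.

\emph{The derived length.} Let $j_0=0$ and $j_1=\cdots=j_m=1$. Call the variables $\theta_0,\ldots,\theta_m$, in order of increasing level, and write $\theta_B:=\prod_{b\in B}\theta_b$. We claim: for $0\leq a\leq m-t$ and $B\subseteq\{a+1,\ldots,m-t\}$, every infinite set of auxiliary variables contains a non-zero monomial $\eta$ with $\eta\theta_B\partial_{\theta_a}\in L^{(t)}$. This is clear for $t=0$. To pass from $t$ to $t+1$, bracket $\eta'\partial_{\theta_{m-t}}$ with $\eta''\theta_B\theta_{m-t}\partial_{\theta_a}$, where $\eta'$ and $\eta''$ have no variable in common. So $L^{(m)}\neq0$.

Only finitely many auxiliary variables were used. Discarding the others leaves a graded subalgebra that is free of finite rank. \end{proof}

If $w\leq N-2$, then no weight is divisible by $N$. So the algebra is $\Z_N$-graded with trivial zero component.

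\begin{example} Take $(j_0,j_1,j_2)=(3,4,1)$. Then $w=9$, the weights lie in $\{-10,\ldots,-1\}\cup\{1,2\}$, and $(c_2,c_1,c_0,c_{-1})=(1,2,10,40)$. So $h(11)\geq40$, whereas $(11^2-1)/4=30$. \end{example}

\begin{theorem}\label{TheoremLower}
\begin{enumerate}[(a)]
\item For all large $n$ there is, over any field, a $\Z$-graded Lie algebra with $L_0=0$, with support of size at most $n$, and of class at least $e^{1.39\sqrt n}$.
\item We have $h(p)\geq(p-1)(p-3)/2>(p^2-1)/4$ for all primes $p\geq11$, and $h(p)\geq e^{1.39\sqrt p}$ for all large primes $p$.
\item The bounds in (b) also hold for the largest class of a finite nilpotent group with a fixed-point-free automorphism of order $p$.
\item For every $N\geq2$, some $\Z_N$-graded Lie algebra with $L_{\overline 0}=0$ has derived length at least $\sqrt{2N}-1$.
\end{enumerate}
\end{theorem}

\begin{proof} (a) Put $\beta_t:=\log(1+1/t)$ and $\kappa:=\sum_{t\geq1}\beta_t^2$. The first ten terms add up to more than $0.886$, and the others to more than $\sum_{t\geq12}t^{-2}>1/12$. Hence $\sqrt{2\kappa}>1.39$. For a large real $\lambda$, let $m:=\lfloor\lambda\rfloor$ and $j_0:=0$, and let $j_i$ be the number of $t\geq1$ with $i\leq\lambda\beta_t$. Since $\log(j_i+1)=\beta_1+\cdots+\beta_{j_i}$, we obtain
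\begin{align*}
\sum_i\log(j_i+1)&=\sum_{t\leq\lambda}\beta_t\lfloor\lambda\beta_t\rfloor=\kappa\lambda+O(\log\lambda),\\
w&=\sum_{t\leq\lambda}\binom{\lfloor\lambda\beta_t\rfloor+1}{2}=\tfrac12\kappa\lambda^2+O(\lambda\log\lambda).
\end{align*}
Fix $\mu<1$ with $\mu\sqrt{2\kappa}>1.39$, and take $\lambda:=\mu\sqrt{2n/\kappa}$. For large $n$, we then have $w+m+2\leq n$, and the class is at least $e^{1.39\sqrt n}$.

(b) For the second bound, take $n=p$ in the above. For the first, take $(j_0,j_1,j_2)=(\frac{p-5}2,\frac{p-3}2,1)$, so that $w=p-2$.

(c) Take $K=\F_q$, for a prime $q\equiv1\pmod p$ with $q>h(p)$, and let $\zeta\in\F_q^\times$ have order $p$. Multiplying $L_k$ by $\zeta^k$ defines a fixed-point-free automorphism of order $p$. The class of $L$ is less than $q$. So the Lazard correspondence \cite{Lazard} turns the set $L$ into a finite $q$-group with the same class and the same automorphisms.

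(d) Take $j_0=0$ and $j_1=\cdots=j_m=1$, where $m$ is maximal with $m(m+1)/2\leq N-2$. Then $(m+2)^2\geq(m+1)(m+2)+2\geq 2N$. \end{proof}

\subsection{Gradings by elements of large order}

In this subsection $L$ is first graded by $(\R,+)$, with finite support $X\not\ni0$. The \emph{walk} of a bracket $[v,x_1,\ldots,x_s]$ of homogeneous elements is the sequence $p_0,\ldots,p_s$, where $p_i:=\wt(v)+\wt(x_1)+\cdots+\wt(x_i)$. If the bracket is non-zero, then its walk stays in $X$. We first show that a closed loop can be rewritten so that it starts upwards.

\begin{lemma}\label{LemmaLoop} Let $x_1,\ldots,x_s$ be homogeneous of total weight $0$, with $s\geq1$. Then the map $u\mapsto[u,x_1,\ldots,x_s]$ is a linear combination of maps $u\mapsto[u,y_1,\ldots,y_t]$, where $t\geq2$, the $y_j$ are homogeneous of total weight $0$, and $\wt(y_1)>0$. \end{lemma}

\begin{proof} We induct on $s$, and we may assume that no $x_i$ is zero. Since $L_0=0$, we have $s\geq2$, and some $x_i$ has positive weight. Move it to the front by \eqref{EquationSwap}. The correction terms have $s-1$ entries of total weight $0$. \end{proof}

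The doubling in the next proof resembles that in Higman's proof of the Nagata--Higman theorem \cite{HigmanNagata}, and in the bounds for quasi-hereditary algebras \cite{DlabRingel}.

\begin{proposition}\label{PropositionReal} Let $L$ be graded by $\R$, with $L_0=0$ and with support of size at most $n$. Then $c(L)\leq2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-2<2^n$. \end{proposition}

\begin{proof} We may assume that $|X|=n$. Let $Y_k$ consist of the $k$ largest elements of $X$. We claim that a bracket vanishes if $p_i\in Y_k$ for at least $2^k$ indices $i$. This is vacuous for $k=0$.

Let $k\geq1$. List $2^k$ such indices in increasing order, and group them into $2^{k-1}$ consecutive pairs. Consider a pair $i<i'$ for which neither $p_i$ nor $p_{i'}$ lies in $Y_{k-1}$. Then $p_i=p_{i'}=\min Y_k$, so Lemma \ref{LemmaLoop} applies to $x_{i+1},\ldots,x_{i'}$. In each resulting bracket, the walk is unchanged outside this stretch. Strictly inside the stretch it takes a value greater than $\min Y_k$, and this value lies in $Y_{k-1}$ unless the bracket vanishes.

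The stretches are disjoint, so we can treat all such pairs at once. We obtain a linear combination of brackets whose walks visit $Y_{k-1}$ at least once for each pair. These vanish by induction, and the claim follows.

By symmetry, the claim also holds for the $k$ smallest elements. Cover $X$ by its $\lceil n/2\rceil$ largest and its $\lfloor n/2\rfloor$ smallest elements. A non-zero bracket then has at most $(2^{\lceil n/2\rceil}-1)+(2^{\lfloor n/2\rfloor}-1)$ entries. \end{proof}

\begin{theorem}\label{TheoremLargeOrder} Let $L$ be graded by a group $G$, with support $X$ of size $n$. If every element of $X$ has infinite order, or more generally order greater than $5^{n/2}$, then $c(L)\leq2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-2$. \end{theorem}

\begin{proof} By Lemma \ref{LemmaAbelian}, we may assume that $G$ is abelian. Take $f$ as in Lemma \ref{LemmaRectification}. The subspaces $\bigoplus_{f(x)=r}L_x$ form a grading of $L$ by $\R$, to which Proposition \ref{PropositionReal} applies. \end{proof}

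\subsection{Lie algebras with arithmetically-free support}

Let $G$ be abelian, let the support be finite, and fix a homomorphism $\chi:G\to\T$. For a graded subalgebra $A$ of $L$ and for $t\in(0,1]$, we put
$$A[t]:=\bigoplus_{\chi(g)=t+\Z}A_g.$$
So $A[1]$ is the subalgebra belonging to $\ker\chi$. For $0\leq t<1$, let $M_t(A)$ be the subalgebra generated by all $A[s]$ with $t<s\leq1$.

The next proposition is Kreknin's elimination of weights, \cite{Kreknin}. Versions with a zero component that acts nilpotently appear in \cite{KhukhroShumyatsky,BergenGrzeszczuk}. We need a form that can be started at any point of the circle.

\begin{proposition}\label{PropositionElimination} Suppose that $[L,L[1],\ldots,L[1]]=0$, with $m\geq1$ copies of $L[1]$. Let $0\leq t_0<1$, and suppose that $A^{(d)}\subseteq M_{t_0}(A)$ for every graded subalgebra $A$. If $L[t]\neq0$ for at most $q$ values $t\in(t_0,1)$, then $L^{(D)}\subseteq L[1]$ for $D:=(m+1)^q(d+1)-1$. \end{proposition}

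\begin{proof} If there is no such value, then $M_{t_0}(L)=L[1]$ and we are done. Otherwise let $t$ be the smallest one. By induction on $q$, it suffices to show that $A^{(m(d+1)+d)}\subseteq M_t(A)$ for every graded subalgebra $A$. Write $M:=M_t(A)$, and note that $A[1]\subseteq M$.

Let $B$ be a graded subalgebra of $A$. Since $B^{(d)}$ lies in the subalgebra generated by the $B[s]$ with $s\geq t$, the Jacobi identity gives $B^{(d+1)}\subseteq\sum_{s\geq t}[B,B[s]]$. So $B^{(d+1)}[t]$ lies in the sum of the $[B[r],B[s]]$ with $s\geq t$ and $r+s\equiv t\pmod 1$. As $r+s>t$, we must have $r+s=t+1$. Then either $\{r,s\}=\{t,1\}$, or both $r$ and $s$ exceed $t$. Hence
$$B^{(d+1)}[t]\subseteq M+[B[t],B[1]].$$
Apply this $m$ times, starting with $B=A$. For $C:=A^{(m(d+1))}$, we obtain
$$C[t]\subseteq M+[A[t],A[1],\ldots,A[1]]=M.$$
So all generators of $M_{t_0}(C)$ lie in $M$, and $C^{(d)}\subseteq M_{t_0}(C)\subseteq M$. \end{proof}

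For a general support, we choose $\chi$ so that $L[1]$ has at most a third as many weights as $L$, and we iterate.

\begin{theorem}\label{TheoremGeneral} Let $L$ be graded by a group $G$, with arithmetically-free support $X$ of size $n\geq1$. Then $c(L)\leq\tow(\lfloor\log_3n\rfloor+5)$. \end{theorem}

\begin{proof} By Lemma \ref{LemmaAbelian}, we may assume that $G$ is abelian. If $a\in X$ has order $2$, then $X\cap(X+a)=\emptyset$, so that $L_a$ is central. Factoring out all such $L_a$ lowers the class by at most $1$.

Put $N_i:=3^{i+1}$, and define $b_0:=1$ and $b_{i+1}:=2^{(N_ib_i)^{N_i+2}}$. We claim that $c(L)\leq b_i$ whenever $|X|<3^i$ and all elements of $X$ have order at least $3$. This is trivial for $i=0$.

Let $|X|<3^{i+1}$, and abbreviate $N:=N_i$, $b:=b_i$ and $z:=Nb\geq3$. By Lemma \ref{LemmaCharacter}, we can choose $\chi$ with fewer than $3^i$ zeros on $X$. By induction, $L[1]$ has class at most $b$. By Corollary \ref{CorollaryShort}(b), Proposition \ref{PropositionElimination} applies with $m=z$, $t_0=0$, $d=0$ and $q=N-1$. Since $(1+1/z)^{N-1}<e<z$, we find
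$$\dl(L)\leq(z+1)^{N-1}+b\leq2z^N.$$
Corollary \ref{CorollaryShort}(a) now gives $c(L)\leq N^{2z^N}\leq2^{z^{N+2}}=b_{i+1}$. This proves the claim.

It remains to estimate $b_i$. Put $y_i:=(N_ib_i)^{3N_i}$, so that $y_0=3^9<\tow(4)$. With $N$ and $z$ as above,
$$\log_2y_{i+1}=9N\big(\log_2(3N)+z^{N+2}\big)\leq18Nz^{N+2}\leq z^{N+6}\leq z^{3N}=y_i.$$
So $b_i+1\leq y_i\leq\tow(i+4)$. Take $i:=\lfloor\log_3n\rfloor+1$. \end{proof}

If $\chi$ has no zero on $X$, then $m=1$, and each weight doubles the bound for the derived length. Theorem \ref{TheoremHalf} below removes all weights in $(0,\frac12]$ at polynomial cost.

\begin{theorem}\label{TheoremCircle} Let $L$ be graded by an abelian group $G$, with arithmetically-free support $X$ of size $n\geq1$. If some homomorphism $\chi:G\to\T$ has no zero on $X$, then $\dl(L)\leq d:=(n^3+1)\,2^{\lfloor n/2\rfloor}$ and $c(L)\leq n^d$. \end{theorem}

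\begin{proof} After replacing $\chi$ by $-\chi$ if necessary, at most $\lfloor n/2\rfloor$ elements of $X$ are mapped into $(\frac12,1)$. Theorem \ref{TheoremHalf} gives $A^{(n^3)}\subseteq M_{1/2}(A)$ for every graded subalgebra $A$. Since $L[1]=0$, Proposition \ref{PropositionElimination} with $m=1$ and $t_0=\frac12$ bounds the derived length. Corollary \ref{CorollaryShort}(a) then bounds the class. \end{proof}

\begin{corollary} For all large primes $p$, we have
$$e^{1.39\sqrt p}\leq h(p)\leq(p-1)^{p^3\,2^{(p-1)/2}}.$$ \end{corollary}

We can also replace the bound $H(n)$ in the results of Burde and Moens on derivations, \cite{BurdeMoens}.

\begin{corollary} Let $L$ be a Lie algebra over a field $\F$, with a derivation that is annihilated by a polynomial $r$ of degree $n\geq1$. If the roots of $r$ form an arithmetically-free subset of $(\overline\F,+)$, then $c(L)\leq\tow(\lfloor\log_3n\rfloor+5)$. If $\F$ has characteristic $0$ and $r(0)\neq0$, then $c(L)\leq2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-2$. \end{corollary}

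\begin{proof} The generalised eigenspaces grade $\overline\F\otimes L$ by $(\overline\F,+)$, and the support consists of roots of $r$. Apply Theorems \ref{TheoremGeneral} and \ref{TheoremLargeOrder}. \end{proof}

\section{Generation by half of the circle}\label{SectionHalf}

In this section $G$ is abelian, the support $X$ is arithmetically-free of size at most $n$, and $\chi:G\to\T$ has no zero on $X$. We write $M:=M_{1/2}(L)$.

\begin{theorem}\label{TheoremHalf} We have $L^{(n^3)}\subseteq M$. \end{theorem}

\paragraph{Strategy of the proof.} We lift the weights to $(-\frac12,\frac12]$ and filter $L$ accordingly, in the spirit of the Weisfeiler filtration attached to a subalgebra. The associated graded algebra is graded by $\R$. So Proposition \ref{PropositionReal} shows that long brackets whose lifted weights add up to a number in $(0,\frac12]$ lie in $M$. We then show that every $n$ steps of the derived series double the length of such brackets.

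\subsection{The height filtration}

\begin{definition}[Degree, height] A \emph{letter} is a non-zero homogeneous element. The \emph{degree} $\deg x$ of a letter $x\in L_g$ is the representative of $\chi(g)$ in $(-\frac12,\frac12]$. A \emph{monomial} is a formal bracket of letters, not necessarily left-normed. Its \emph{length} is the number of its letters, and its \emph{height} is the sum of their degrees. \end{definition}

No letter has degree $0$, and $M$ is generated by the letters of negative degree. The height of a monomial of weight $g$ is congruent to $\chi(g)$ modulo $1$.

For $r\in\R$, let $F_r$ be spanned by the values of the monomials of height at most $r$. Define $F_{<r}$ in the same way. For $\ell\geq1$, let $P_\ell$ be spanned by the values of the monomials of length at least $\ell$ and of height in $(0,\frac12]$. All these submodules are $G$-graded, and
$$[F_r,F_s]\subseteq F_{r+s},\qquad L=F_{1/2},\qquad L=M+P_1.$$

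\begin{lemma}\label{LemmaFiltration} We have $F_0=M$. For a letter $u$ of degree $r>0$, the conditions $u\in F_{<r}$, $u\in F_{r-1}$ and $u\in M$ are equivalent. \end{lemma}

\begin{proof} Clearly $M\subseteq F_0$. Conversely, take a monomial of height at most $0$, and induct on its length. If all its letters have negative degree, then its value lies in $M$. Otherwise it has a letter $x$ of positive degree, and at least one further letter. By the Jacobi identity, its value is a linear combination of left-normed brackets $[x,y,\ldots]$ in the same letters. If $[x,y]\neq0$, we regard it as a single letter. Since $\deg x+\deg y>-\frac12$, we have $\deg[x,y]\leq\deg x+\deg y$. So the length has dropped, and the height has not increased. This proves $F_0=M$.

For the second statement, only monomials of the same weight as $u$ matter. Their heights lie in $r+\Z$, where being less than $r$, at most $r-1$, and at most $0$ are equivalent. \end{proof}

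\subsection{Long monomials}

\begin{lemma}\label{LemmaLong} For $\ell=2^{n^2}$, we have $P_\ell\subseteq M$. \end{lemma}

\begin{proof} Let $\Lg:=\bigoplus_{r\in\R}\Lg_r$, with $\Lg_r:=F_r/F_{<r}$. This Lie algebra is graded by $\R\times G$, and its $G$-support is contained in $X$. We have $\Lg_r=0$ unless $r\leq\frac12$ and $r+\Z\in\chi(X)$. In particular, $\Lg_0=0$.

Let $J$ be the ideal of $\Lg$ generated by the $\Lg_r$ with $r\leq-(n-1)/2$. We apply Lemma \ref{LemmaShort} to the $G$-grading of $\Lg$ and to bihomogeneous elements. It shows that $J$ is spanned by brackets $[v,y_1,\ldots,y_t]$ with $t\leq n-1$, where $v$ lies in such a $\Lg_r$, and each $y_j$ lies in some $\Lg_s$ with $s\leq\frac12$. Hence $J\cap\Lg_r=0$ for all $r>0$.

The $\R$-support of $\Lg/J$ lies in an interval of length $n/2$, and in at most $n$ classes modulo $1$. So it has at most $n^2$ elements, and Proposition \ref{PropositionReal} gives $\gamma_\ell(\Lg)\subseteq J$.

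Now let $u\neq0$ be the value of a monomial of length at least $\ell$ and of height $r\in(0,\frac12]$. Then $u$ is a letter of degree $r$. Its image in $\Lg_r$ is the same bracket, evaluated in the images $\overline x\in\Lg_{\deg x}$ of the letters $x$. So this image lies in $J\cap\Lg_r=0$. Thus $u\in F_{<r}$, and $u\in M$ by Lemma \ref{LemmaFiltration}. \end{proof}

\subsection{Doubling along the derived series}

\begin{lemma}\label{LemmaDoubling} If $L^{(d)}\subseteq M+P_\ell$, then $L^{(d+n)}\subseteq M+P_{2\ell}$. \end{lemma}

\begin{proof} Let $r_1>r_2>\cdots>r_k$ be the positive degrees of letters, so that $k\leq n$. Letters of negative degree lie in $M$. So it suffices to show, by induction on $j$, that the letters of degree $r_j$ in $L^{(d+j)}$ lie in $M+P_{2\ell}$.

Such a letter is a sum of brackets $[v,w]$ of degree $r_j$, where $v$ and $w$ are letters in $L^{(d+j-1)}$. If both have negative degree, then $[v,w]\in M$. So let $\deg v>0$. Then $\deg v+\deg w$ lies in $(-\frac12,1]$, and it is congruent to $r_j\in(0,\frac12]$. Hence
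$$\deg v+\deg w=r_j.$$
Note also that if $v=v'+v''$, with $v'\in M$ and $v''$ in some $P_{\ell'}$, then $v'$ and $v''$ can be chosen of the same weight as $v$. In that case $v'\in F_{\deg v-1}$ by Lemma \ref{LemmaFiltration}, and $v''$ is a combination of monomials of length at least $\ell'$ and of height exactly $\deg v$.

Suppose first that $\deg w<0$. Then $\deg v>r_j$, so the induction hypothesis gives $v=v'+v''$ with $v'\in M$ and $v''\in P_{2\ell}$. We have $[v',w]\in M$ and $[v'',w]\in P_{2\ell}$.

Suppose next that $\deg w>0$. Since $v,w\in L^{(d)}$, we can write $v=v'+v''$ and $w=w'+w''$, with $v',w'\in M$ and $v'',w''\in P_\ell$. Then
$$[v,w]=[v',w]+[v'',w']+[v'',w''].$$
The first two terms lie in $F_{r_j-1}\subseteq M$, and the last lies in $P_{2\ell}$. \end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremHalf}] Start from $L=M+P_1$, and apply Lemma \ref{LemmaDoubling} $n^2$ times. We obtain $L^{(n^3)}\subseteq M+P_\ell$ with $\ell=2^{n^2}$. By Lemma \ref{LemmaLong}, this equals $M$. \end{proof}

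\subsection{What remains open}

The equation $\deg v+\deg w=r_j$ in Lemma \ref{LemmaDoubling} fails if we cut the circle beyond $\frac12$. We have not found a way around this, and so the following is open even for $G=\Z_p$.

\begin{question} Is the class at most $2^{O(n)}$ for every arithmetically-free support of size $n$? Is it even at most $2^{O(\sqrt n)}$? \end{question}

By Theorem \ref{TheoremLower}, the second bound would be optimal up to the implied constant. The examples also suggest a replacement for Higman's formula.

\begin{question} Is $h(p)$ the maximum of $\prod_{i\geq0}(j_i+1)$ over all non-negative integers $j_i$ with $j_0+j_1+2j_2+3j_3+\cdots\leq p-2$? \end{question}

This maximum is a lower bound by Proposition \ref{PropositionExample}, and it gives the known values $2$, $6$ and $12$ for $p=3$, $5$ and $7$.

\end{document}
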